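\documentclass[11pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\hp}{\hat\phi}
\newcommand{\ta}{\tilde\alpha}
\DeclareMathOperator{\re}{Re}

\title{\textbf{A sharp phase transition for regularised Hastings--Levitov growth under capacity rescaling}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Hastings--Levitov model HL$(\alpha)$ with a fixed regularisation parameter $\sigma\in(0,\infty]$ and a fixed particle size, and rescale the cluster by its capacity. We prove that the cluster almost surely converges to a disk if $0<\alpha\le\alpha_c(\sigma)=\min_{k\ge2}\frac{k}{k-1}e^{\sigma k}$, and almost surely does not if $\alpha>\alpha_c(\sigma)$. Hence there is a disk limit for every regularisation exactly when $\alpha\le1$, the critical value predicted by Hastings and Levitov. We also find the fluctuations for all $\alpha<\alpha_c(\sigma)$. They undergo a second transition, from a Gaussian field of size $n^{-1/2}$ to a larger perturbation with an almost sure limit. Liddle and Turner treated the case $\sigma=\infty$, $\alpha<2$. Our main tool is a Lyapunov function on the whole class of univalent maps which is valid up to and including the critical point.
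\end{abstract}

\tableofcontents

\section{Introduction}
The Eden model \cite{eden} and diffusion limited aggregation (DLA) \cite{dla} are two of the basic models of random growth. The first produces round clusters and the second produces branched ones. Hastings and Levitov \cite{HL} used compositions of conformal maps to define a family HL$(\alpha)$ in which $\alpha=1$ plays the role of the Eden model and $\alpha=2$ that of DLA. They predicted that the clusters stop being disks as $\alpha$ passes through $1$. In this paper we prove that the regularised model has such a transition in its long-time behaviour, and we locate it exactly.

\subsection{Outline of the model}
Let $\Delta=\{|z|>1\}$. A particle of capacity $c>0$ attached at $1$ is encoded by a univalent map $f_c:\Delta\to\Delta$ with $f_c(\infty)=\infty$ and $f_c'(\infty)=e^c$, depending measurably on $c$. We write
\[
f_c(z)=z\exp\Big(c\,\frac{z+1}{z-1}+\delta_c(z)\Big),\qquad \delta_c(\infty)=0.
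\]
We assume that there is a $c_0>0$ and, for each $r>1$, a constant $\Lambda_r$ such that for $|z|\ge r$ and $0<c'<c<c_0$,
\begin{align}
|\delta_c(z)|&\le\Lambda_r c^{3/2},\label{P1}\\
|\delta_c(z)-\delta_{c'}(z)|&\le\Lambda_r c^{1/2}(c-c').\label{P2}
\end{align}
Condition \eqref{P1} follows from the particle condition of \cite{LT,NST1}. Condition \eqref{P2} is not needed when $\sigma=\infty$ below, nor for Theorem \ref{main}(i). Both hold for slit maps, which satisfy $\partial_c\log f_c=(f_c+1)/(f_c-1)$. More generally, they hold if the particles increase with $c$ and $|f_c|$ tends to $1$ at the unit circle outside an arc of length $O(c^{1/2})$ about $1$. Indeed, we then have $f_c=f_{c'}\circ g$, where $\log|g(z)/z|$ is the Poisson integral of a measure of mass $c-c'$ on that arc.

Fix $\alpha>0$, $c>0$ and $\sigma\in(0,\infty]$, and let $\theta_1,\theta_2,\dots$ be independent and uniform on $[0,2\pi)$. Starting from $\phi_0(z)=z$, define
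\begin{equation}\label{model}
c_n=c\,|\phi_{n-1}'(e^{\sigma+i\theta_n})|^{-\alpha},\qquad f_n(z)=e^{i\theta_n}f_{c_n}(e^{-i\theta_n}z),\qquad \phi_n=\phi_{n-1}\circ f_n .
\end{equation}
When $\sigma=\infty$ the derivative is evaluated at infinity. This is the regularised model of \cite{JST}, and the original model corresponds to $\sigma=0$. The cluster is $K_n=\mathbb C\setminus\phi_n(\Delta)$. With $C_n=c_1+\dots+c_n$, the rescaled map and cluster are
\[
\hp_n=e^{-C_n}\phi_n,\qquad \hat K_n=e^{-C_n}K_n .
\]
We keep $\alpha$, $c$ and $\sigma$ fixed and let $n\to\infty$. Everything that we prove for $\sigma=\infty$ also holds for the variant studied in \cite{LT}, in which $c_n$ is replaced by $c_n^*=c/(1+\alpha c(n-1))$.

\subsection{Previous work}
Most results concern the small-particle limit, in which $c\to0$ and $nc$ stays bounded. For HL$(0)$, Norris and Turner \cite{NT} proved a disk limit and Silvestri \cite{Sil} identified the fluctuations. Johansson Viklund, Sola and Turner \cite{JST} obtained a disk limit for \eqref{model} for every $\alpha$, provided $\sigma\gg(\log(1/c))^{-1/2}$. Norris, Silvestri and Turner \cite{NST1,NST2} allowed $\sigma$ to be as small as a power of $c$. For a family of models which includes \eqref{model} with $\alpha\le1$, they proved a disk limit and Gaussian fluctuations. They also computed the linearisation of the dynamics about a disk, and observed that it becomes unstable for $\alpha>1$ as $\sigma\to0$. The rates $\lambda_m$ in \eqref{lambda} come from that computation. These results follow a cluster which starts as a disk while its capacity grows by a bounded factor. They do not say what happens once it has left a neighbourhood of the disk, or at later times.

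Capacity rescaling with $c$ fixed goes back to Rohde and Zinsmeister \cite{RZ}, who proved that HL$(0)$ has a limit in law. The work closest to ours is that of Liddle and Turner \cite{LT}. They showed that the limit for $\alpha=0$ is not a disk. For the capacities $c_n^*$ and $0<\alpha<2$, they proved that $\hp_n(z)-z$ is almost surely eventually at most $\log n/\sqrt n$ on $\{|z|\ge r\}$, and that $\sqrt n(\hp_n(z)-z)$ has a Gaussian limit. They left the range $\alpha\ge2$ open.

When $\sigma=\infty$ the capacities are deterministic, so the shape of the cluster has no effect on its growth. When $\sigma<\infty$ it does, and since $c$ is not small there is no reason for the cluster to remain near a disk. A global argument is therefore required.

\subsection{Statement of results}
Define
\begin{equation}\label{alphac}
\alpha_c(\sigma)=\min_{k\ge2}\ \frac{k}{k-1}\,e^{\sigma k},\qquad \alpha_c(\infty)=\infty,
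\end{equation}
where $k$ runs over integers. Let $\cH$ be the space of holomorphic functions on $\Delta$ which are bounded at infinity, with the topology of uniform convergence on $\{|z|\ge r\}$ for every $r>1$.

\begin{theorem}\label{main}
Let $\alpha>0$, $c>0$ and $0<\sigma\le\infty$.
\begin{enumerate}
\item[(i)] If $\alpha\le\alpha_c(\sigma)$ then, almost surely, $\hp_n(z)-z\to0$ in $\cH$, and $\hat K_n$ converges to the closed unit disk in the Hausdorff metric.
\item[(ii)] If $\alpha>\alpha_c(\sigma)$ then, almost surely, $\hp_n'$ does not converge locally uniformly to $1$, and $\hat K_n$ does not converge to any disk.
\end{enumerate}
\end{theorem}

We have $\alpha_c(\sigma)>1$, and $\alpha_c(\sigma)=1+2\sqrt\sigma+O(\sigma)$ as $\sigma\to0$. So the cluster converges to a disk for every $\sigma>0$ if and only if $\alpha\le1$. In the DLA case $\alpha=2$, it converges to a disk if and only if $\sigma\ge\frac14\log\frac32$.

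To describe the fluctuations, set
\begin{equation}\label{lambda}
\lambda_m=m+1-\alpha m e^{-\sigma(m+1)}\quad(m\ge0),\qquad \lambda_*=\min_{m\ge0}\lambda_m,\qquad \cM=\{m:\lambda_m=\lambda_*\}.
\end{equation}
The set $\cM$ is finite, and $\lambda_*$ has the same sign as $\alpha_c(\sigma)-\alpha$.

\begin{theorem}\label{fluct}
Let $0<\alpha\le\alpha_c(\sigma)$ and $r>1$. Below, the $A_m$ and $B_m$ are independent centred real Gaussian variables.
\begin{enumerate}
\item[(i)] If $2\lambda_*>\alpha$ then, in distribution on $\cH$,
\[
\sqrt n\,(\hp_n(z)-z)\to\sum_{m\ge0}(A_m+iB_m)z^{-m},\qquad \operatorname{Var}A_m=\operatorname{Var}B_m=\frac{2}{\alpha(2\lambda_m-\alpha)} .
\]
Moreover, $\limsup_n\sqrt{n/\log\log n}\,\sup_{|z|\ge r}|\hp_n(z)-z|$ is almost surely positive and finite.
\item[(ii)] If $2\lambda_*=\alpha$ then, in distribution on $\cH$,
\[
\sqrt{\frac n{\log n}}\,(\hp_n(z)-z)\to\sum_{m\in\cM}(A_m+iB_m)z^{-m},\qquad \operatorname{Var}A_m=\operatorname{Var}B_m=\frac2{\alpha^2}.
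\]
\item[(iii)] If $0<2\lambda_*<\alpha$ then there are random variables $Z_m$, $m\in\cM$, almost surely not all zero, such that almost surely in $\cH$,
\[
n^{\lambda_*/\alpha}(\hp_n(z)-z)\to\sum_{m\in\cM}Z_mz^{-m}.
\]
\item[(iv)] If $\alpha=\alpha_c(\sigma)$ then almost surely $\limsup_n n^b\sup_{|z|\ge r}|\hp_n(z)-z|=\infty$ for every $b>0$.
\end{enumerate}
\end{theorem}

Case (i) covers $\alpha\le1$ for every $\sigma$. When $\sigma=\infty$ we have $\lambda_m=m+1$ and $\cM=\{0\}$. Case (i) is then the range $\alpha<2$. It contains the central limit theorem of \cite{LT} and replaces the rate $\log n/\sqrt n$ by the optimal one. For $\alpha\ge2$ the cluster still converges to a disk, but the leading error is a translation, of order $\sqrt{\log n/n}$ if $\alpha=2$ and of order $n^{-1/\alpha}$ if $\alpha>2$.

We do not treat $\sigma=0$, so the prediction of \cite{HL} for the unregularised model remains open. Nor do we let $\sigma$ tend to $0$ along the limit, as is done in \cite{NST2}. We also do not identify the exact rate at $\alpha_c(\sigma)$ or the shape of the cluster above it.

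\subsection{Outline of the paper}
In Section 2 we write the Laurent coefficients of $\hp_n$ as a stochastic approximation scheme with step size of order $1/n$. Section 3 is the main part of the paper. There we construct the Lyapunov function and prove Theorem \ref{main}(i). In Section 4 we study the dynamics near the disk and prove Theorem \ref{main}(ii). Section 5 contains the proof of Theorem \ref{fluct}.

\section{Evolution of the rescaled map}
Throughout, $q=e^{-\sigma}\in[0,1)$ and $\cF_n$ is generated by $\theta_1,\dots,\theta_n$. We write $\Lambda$ for deterministic constants which may change from line to line. They may depend on the model and on any radii and exponents that have been fixed, but not on $n$ or $m$.

\subsection{Estimates}
Let $\Sigma$ be the class of univalent maps $\phi(z)=z+\sum_{m\ge0}a_mz^{-m}$ on $\Delta$ which omit $0$. It contains each $\hp_n$. It is classical \cite{Pom} that $\Sigma$ is compact for locally uniform convergence, that $|a_m|\le2$, and that
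\[
1-|z|^{-2}\le|\phi'(z)|\le(1-|z|^{-2})^{-1}.
\]
For $\phi\in\Sigma$ put
\[
w(\theta)=|\phi'(e^{\sigma+i\theta})|^{-\alpha}=\sum_{j\in\mathbb Z}w_je^{-ij\theta},\qquad h_\theta(z)=\frac{z+e^{i\theta}}{z-e^{i\theta}},\qquad G_\theta(z)=z\phi'(z)h_\theta(z)-\phi(z).
\]
Then $\Lambda^{-1}\le w\le\Lambda$, and
\begin{equation}\label{herglotz}
h(z):=\frac1{2\pi}\int_0^{2\pi}w(\theta)h_\theta(z)\,d\theta=w_0+2\sum_{j\ge1}w_jz^{-j}.
\end{equation}
When describing the step from $n$ to $n+1$, we take $\phi=\hp_n$ in these definitions. With $\gamma_n=ce^{-\alpha C_n}$, we then have $c_{n+1}=\gamma_nw(\theta_{n+1})$.

\begin{lemma}\label{step}
For $n\ge1$ we have $\Lambda^{-1}\le n\gamma_n\le\Lambda$ and
\begin{equation}\label{clock}
\gamma_{n+1}^{-1}-\gamma_n^{-1}=\alpha w(\theta_{n+1})+O(n^{-1}).
\end{equation}
For each $\rho>1$, uniformly on $|z|=\rho$,
\begin{equation}\label{increment}
\hp_{n+1}(z)-\hp_n(z)=\gamma_nw(\theta_{n+1})G_{\theta_{n+1}}(z)+z\hp_n'(z)\,\delta_{c_{n+1}}(e^{-i\theta_{n+1}}z)+O(n^{-2}).
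\end{equation}
The second term on the right is $O(n^{-3/2})$. Its conditional mean given $\cF_n$ is $O(n^{-3/2}\sup|w-1|)$.
\end{lemma}

\begin{proof}
The left side of \eqref{clock} equals $(e^{\alpha\gamma_nw(\theta_{n+1})}-1)/\gamma_n$. As $\gamma_n\le c$, it lies between two positive constants. This gives $\gamma_n\asymp1/n$, and then \eqref{clock}. For \eqref{increment}, apply Taylor's formula to $\hp_{n+1}=e^{-c_{n+1}}\hp_n\circ f_{n+1}$, using \eqref{P1} and the compactness of $\Sigma$. Finally, the average of $\delta_{\gamma_n}(e^{-i\theta}z)$ over $\theta$ is $\delta_{\gamma_n}(\infty)=0$, and by \eqref{P2} we have $|\delta_{\gamma_nw}-\delta_{\gamma_n}|\le\Lambda n^{-3/2}|w-1|$ for large $n$.
\end{proof}

This lemma is the only place where the formula for $\gamma_n$ is used. It also holds for the capacities $c_n^*$, with $w\equiv1$ and $\gamma_n=c^*_{n+1}$.

\subsection{Laurent coefficients}
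For $m\ge0$ let $x_m(n)$ be the coefficient $a_m$ of $\hp_n$. We keep track of the step size through one more coordinate, $x_{-1}(n)=(\alpha n\gamma_n)^{-1}-1$. The $x_m(n)$ are uniformly bounded, and we extend them to real $t\ge1$ by linear interpolation. Set
\[
\ell_{-1}=1,\qquad \ell_m=\lambda_m/\alpha\quad(m\ge0),\qquad \ell_*=\lambda_*/\alpha .
\]
Fix finite radii $1<\rho<r\le e^\sigma$, and write $|x|=\sum_{m\ge-1}(m+2)r^{-m}|x_m|$. Let
\begin{equation}\label{chi}
\chi(\theta)=\phi'(e^{\sigma+i\theta})-1=-\sum_{m\ge1}ma_mq^{m+1}e^{-i(m+1)\theta},\qquad R=w-1+\alpha\re\chi=\sum_{j\in\mathbb Z}R_je^{-ij\theta}.
\end{equation}
The nonlinear part of the drift will be given by $N_{-1}(x)=R_0$ and, for $m\ge0$,
\begin{equation}\label{N}
N_m(x)=\frac{1}{\alpha(1+x_{-1})}\Big(\lambda_mx_mx_{-1}+2R_{m+1}-(m+1)R_0x_m-2\sum_{j=1}^{m-1}jx_jw_{m-j}\Big).
\end{equation}
We abbreviate $N_m(x(\lfloor t\rfloor))$ to $N_m(t)$. For $n\le t<n+1$ define the martingale differences
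\[
\xi_m(t)=n\big(x_m(n+1)-\E[x_m(n+1)\mid\cF_n]\big),\qquad \xi^0_m(t)=\frac2\alpha e^{i(m+1)\theta_{n+1}},
\]
the first for $m\ge-1$ and the second for $m\ge0$.

\begin{lemma}\label{ode}
For $m\ge-1$ and $n<t<n+1$,
\begin{equation}\label{eq}
t\dot x_m(t)=-\ell_mx_m(t)+N_m(t)+\xi_m(t)+\eta_m(t),
\end{equation}
where
\begin{equation}\label{errors}
|\xi_m(t)|\le\Lambda\rho^m,\qquad |\eta_m(t)|\le\Lambda\rho^m\big(t^{-1}+t^{-1/2}|x(n)|\big).
\end{equation}
For each $m\ge0$ there is a constant $\Lambda(m)$ such that
\begin{equation}\label{noise}
|\xi_m(t)-\xi_m^0(t)|\le\Lambda(m)\big(n^{-1/2}+|x(n)|\big).
\end{equation}
\end{lemma}

\begin{proof}
The average of $w(\theta)G_\theta$ is $z\phi'h-w_0\phi$. By \eqref{herglotz}, its coefficient of $z^{-m}$ is
\[
2w_{m+1}-(m+1)w_0a_m-2\sum_{j=1}^{m-1}ja_jw_{m-j}.
\]
By \eqref{chi}, $w_0=1+R_0$ and $2w_{m+1}=\alpha mq^{m+1}a_m+2R_{m+1}$. Multiplying the coefficient by $n\gamma_n=1/(\alpha(1+x_{-1}))$ therefore gives $-\ell_mx_m+N_m(x)$. Also $\sup|w-1|\le\Lambda\sup|\chi|\le\Lambda|x|$. So for $m\ge0$, \eqref{eq} and \eqref{errors} follow from \eqref{increment} and Cauchy's estimates on a circle of radius slightly less than $\rho$. The interpolation contributes an error $O(\rho^m/t)$.

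For $m=-1$, \eqref{clock} gives
\[
x_{-1}(n+1)-x_{-1}(n)=\frac{w(\theta_{n+1})-1-x_{-1}(n)}n+O(n^{-2}),
\]
which is of the required form. Finally, the coefficient of $z^{-m}$ in $n\gamma_nw(\theta)G_\theta$ differs from $\frac2\alpha e^{i(m+1)\theta}$ by at most $\Lambda(m)|x|$. This gives \eqref{noise}.
\end{proof}

Without \eqref{P2} we still have $|\eta_m(t)|\le\Lambda\rho^mt^{-1/2}$, which suffices until the end of Section 3. Solving \eqref{eq} gives
\begin{equation}\label{duhamel}
x_m(t)=t^{-\ell_m}x_m(1)+\int_1^t\Big(\frac ut\Big)^{\ell_m}(N_m+\eta_m)(u)\frac{du}u+M_m(t).
\end{equation}
Here, with $S_m(t)=\int_1^t\xi_m$, an integration by parts shows that
\begin{equation}\label{parts}
M_m(t):=\int_1^t\Big(\frac ut\Big)^{\ell_m}\xi_m(u)\frac{du}u=\frac{S_m(t)}t-(\ell_m-1)\int_1^t\Big(\frac ut\Big)^{\ell_m}\frac{S_m(u)}u\frac{du}u .
\end{equation}

\begin{lemma}\label{centre}
Almost surely on the event that $\hp_n'\to1$ locally uniformly, $x_m(t)\to0$ for every $m\ge-1$.
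\end{lemma}

\begin{proof}
The claim is clear for $m\ge1$, and $R\to0$ uniformly. The strong law for bounded martingale differences gives $S_m(t)=o(t)$. Hence, if $\ell_m>0$ and $N_m(t)\to0$, then $x_m(t)\to0$ by \eqref{duhamel} and \eqref{parts}. This applies to $m=-1$. By \eqref{N} it then applies to $m=0$, for which $\ell_0=1/\alpha$.
\end{proof}

\section{Convergence for $0<\alpha\le\alpha_c$}
Until Section 3.3 we assume that $\sigma<\infty$ and $0<\alpha\le\alpha_c(\sigma)$.

\subsection{The Lyapunov function}
For $\phi\in\Sigma$ write $v(z)=\log\phi'(z)=\sum_{k\ge2}v_kz^{-k}$. We have $G_\theta'/\phi'=zh_\theta v'+(zh_\theta)'-1$. Multiplying by $w(\theta)$ and averaging gives $zhv'+(zh)'-w_0$, in which the coefficient of $z^{-k}$ is
\[
\dot v_k:=-kw_0v_k-2\sum_{j=2}^{k-1}jv_jw_{k-j}-2(k-1)w_k .
\]
Differentiating \eqref{increment}, we find that for every $\rho>1$ the coefficients $v_k(n)$ of $\log\hp_n'$ satisfy
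\begin{equation}\label{vstep}
\begin{split}
|v_k(n)|+n|v_k(n+1)-v_k(n)|&\le\Lambda\rho^k,\\
\E[v_k(n+1)-v_k(n)\mid\cF_n]&=\gamma_n\dot v_k+O(\rho^kn^{-3/2}).
\end{split}
\end{equation}

Our Lyapunov function is a weighted sum of the $|v_k|^2$. The weights are tuned to an index $s$ close to the minimiser in \eqref{alphac}. Let $s\ge2$ be the least integer with $1-q\ge1/(s^2-1)$, so that
\begin{equation}\label{s}
1-q\ge\frac1{s^2-1},\qquad\text{and}\qquad 1-q<\frac1{s(s-2)}\quad\text{if }s\ge3 .
\end{equation}
Fix an integer $J\ge\max\{2s,4/(1-q)\}$. For $j\ge2$ define
\[
\tau_j=q^{s-j},\qquad \omega_j=2\tau_{\min(j,J)}-1,\qquad \nu_j=\frac{j\,\omega_j}{j-1},\qquad W_j=\frac{j\tau_j}{\nu_j},\qquad \beta_j=W_j-W_{j-1},
\]
with $W_1=0$. The sequence $\nu_j$ is bounded, and Lemma \ref{weights} shows that it is positive. Set
\[
L(\phi)=\frac{\alpha^2}2\sum_{k\ge2}q^{s+k}\nu_k|v_k|^2,\qquad \cD(\phi)=-\alpha^2\re\sum_{k\ge2}q^{s+k}\nu_k\bar v_k\dot v_k .
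\]
Both series converge uniformly on $\Sigma$, so $L$ and $\cD$ are continuous. By \eqref{vstep} with $\rho^2q<1$,
\begin{equation}\label{super}
\E[L(\hp_{n+1})\mid\cF_n]=L(\hp_n)-\gamma_n\cD(\hp_n)+O(n^{-3/2}).
\end{equation}

\begin{proposition}\label{key}
For every $\phi\in\Sigma$ we have $\cD(\phi)\ge0$, with equality only if $\phi'\equiv1$.
\end{proposition}

The first step is to write $\cD$ as a sum of finite Hermitian forms. We do this by factorising $w$ and using the recursion for the coefficients of an exponential. The same recursion, combined with the Cauchy--Schwarz inequality, underlies the Lebedev--Milin inequalities \cite[Chapter 5]{Duren}. Let
\[
V(\zeta)=\sum_{j\ge2}V_j\zeta^j,\quad V_j=-\alpha q^jv_j,\qquad H(\zeta)=e^{V(\zeta)/2}=\sum_{j\ge0}H_j\zeta^j .
\]
Then $H_0=1$, $H_1=0$ and $w(\theta)=|H(e^{-i\theta})|^2$. For a vector $Y=(Y_2,\dots,Y_p)$ define
\[
X_l=\sum_{j=l}^p\nu_jY_j,\qquad E(Y)=\sum_{l=2}^p\beta_l|X_l|^2,\qquad P(Y)=\sum_{j=2}^pjY_j,\qquad Q(Y)=\sum_{j=2}^pj\omega_jY_j .
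\]
Finally, put $\ta=\alpha q^s$. Taking $k=s$ in \eqref{alphac} shows that $\ta\le s/(s-1)\le2$.

\begin{lemma}\label{forms}
Let $Y^{(p)}_j=V_jH_{p-j}$ for $2\le j\le p$. Then $\cD=\sum_{p\ge2}\cD_p$, where
\[
\cD_p=E(Y^{(p)})-\frac{\ta}p\re\Big(P(Y^{(p)})\,\overline{Q(Y^{(p)})}\Big).
\]
\end{lemma}

\begin{proof}
Let $\kappa$ be the symmetric matrix with $\kappa_{jk}=j\tau_j\nu_k$ for $j\le k$. Substituting for $v_k$ and $\dot v_k$ gives
\[
\cD=\sum_{j,k\ge2}\kappa_{jk}V_j\bar V_kw_{k-j}-2\ta\re\sum_{k\ge2}k\omega_k\bar V_kw_k .
\]
Since $w_{k-j}=\sum_pH_{p-j}\bar H_{p-k}$, we have
\[
V_j\bar V_kw_{k-j}=\sum_pY_j^{(p)}\overline{Y_k^{(p)}},\qquad \bar V_kw_k=\sum_pH_p\overline{Y_k^{(p)}}.
\]
Now $\kappa_{jk}=\nu_j\nu_kW_{\min(j,k)}$, so $\sum_{j,k}\kappa_{jk}Y_j\bar Y_k=E(Y)$. Also $2H'=HV'$, so $2pH_p=P(Y^{(p)})$. This gives the formula. The rearrangements are allowed because $V$ and $H$ are holomorphic in $|\zeta|<1/q$. Thus $|Y_j^{(p)}|\le\Lambda(\rho q)^p$ for any $\rho>1$, whereas $\kappa_{jk}\le\Lambda pq^{-p}$ for $j,k\le p$.
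\end{proof}

\subsection{Estimates}
We will see that every $\cD_p$ is nonnegative, except possibly $\cD_{s-1}$, and that this one term is dominated by the others. Let $u_j=2-q^{j-s}$. This sequence is increasing and concave, and $u_s=1$. For $2\le j\le J$ we have $\omega_j=\tau_ju_j$ and $W_j=(j-1)/u_j$.

\begin{lemma}\label{weights}
All the $\nu_l$ and $\beta_l$ are positive, and $\beta_l>2$ for $l>J$. If $s\ge5$ and $2\le l\le s$, then $\beta_l\ge\frac23$ and $\beta_l\nu_l^2\ge\frac25$.
\end{lemma}

\begin{proof}
If $s=2$ then $u_2=1$. If $s\ge3$ then \eqref{s} gives $q^{s-2}>1-1/s$, so $u_2>(s-2)/(s-1)$. Hence all the $u_l$ and $\nu_l$ are positive, and so is $\beta_2=1/u_2$. For $3\le l\le J$,
\[
u_lu_{l-1}\beta_l=(l-1)u_{l-1}-(l-2)u_l\ge2u_2-u_3=2-q^{2-s}(2-q),
\]
because the middle expression increases with $l$ by concavity. The right side equals $q$ if $s=2$. If $s\ge3$, it exceeds
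\[
2-\frac s{s-1}\cdot\frac{(s-1)^2}{s(s-2)}=\frac{s-3}{s-2}\ge0 .
\]
For $l>J$ we have $\omega_J<2\tau_l$, and so
\[
\beta_l=\frac{\tau_l}{\omega_J}\big(l-1-(l-2)q\big)>\frac{J(1-q)}2\ge2 .
\]
Now let $s\ge5$ and $2\le l\le s$. The bounds above give $\beta_l\ge2/(3u_l^2)$, where for $l=2$ we use $u_2>3/4$. It remains to note that $u_l\le1$, $\nu_l\ge\tau_lu_l$ and $\tau_l\ge q^{s-2}>4/5$.
\end{proof}

\begin{lemma}\label{slack}
For $2\le p\le J$ let $\pi_p=1-\frac s{s-1}\frac{W_p}p$. Then $\pi_p\ge0$ if $p\ne s-1$. If $p=s-1-d$ with $d\ge2$, then
\[
\pi_p\ge\frac{d^2}{p\,s(s-1)} .
\]
\end{lemma}

\begin{proof}
We have
\[
u_p\pi_p=1-q^{p-s}-\frac{p-s}{p(s-1)},
\]
so $\pi_s=0$. Let $p=s+i$ with $i\ge1$. By \eqref{s}, $q^{-1}\ge1+1/(s^2-2)$, so
\[
1-q^i\ge\frac i{s^2-2+i}\ge\frac i{(s+i)(s-1)} .
\]
The last inequality is equivalent to $(i-1)(s-2)\ge0$. Thus $\pi_p\ge0$.

Let $p=s-i\ge2$ with $i\ge2$, so that $s\ge4$. By \eqref{s}, $q^i\ge1-i/(s(s-2))$, so
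\[
u_p\pi_p\ge\frac i{p(s-1)}-\frac i{s(s-2)-i}=\frac{i\,(i(s-2)-s)}{p(s-1)(s(s-2)-i)}\ge0 .
\]
If $i=d+1\ge3$ then $s\ge5$, so $(i-1)(s-2)\ge2i$. This is equivalent to $i(i(s-2)-s)\ge d^2(s-2)$. The last claim follows, since $u_p\le1$.
\end{proof}

For $p\le J$ we have $(1+\omega_j)/2=\tau_j$, and therefore $(P+Q)/2=\sum_jW_j\nu_jY_j=\sum_l\beta_lX_l$. So for every vector $Y=(Y_2,\dots,Y_p)$,
\begin{equation}\label{CS}
\re(P\bar Q)\le\frac{|P+Q|^2}4=\Big|\sum_{l=2}^p\beta_lX_l\Big|^2\le W_pE .
\end{equation}
For $p\le J$ with $p\ne s-1$, Lemma \ref{slack} gives $\ta/p\le(1-\pi_p)/W_p\le1/W_p$. We obtain two lower bounds, both nonnegative:
\begin{align}
\cD_p&\ge\pi_pE(Y^{(p)}),\label{low}\\
\cD_p&\ge E(Y^{(p)})-\frac1{W_p}\Big|\sum_{l=2}^p\beta_lX_l\Big|^2=\min_{a\in\mathbb C}\sum_{l=2}^p\beta_l|X_l-a|^2.\label{var}
\end{align}

\begin{lemma}\label{head}
We have $\sum_{p=2}^J\cD_p\ge0$.
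\end{lemma}

\begin{proof}
If $s=2$ this follows from \eqref{low}. Let $s\ge3$ and put $k=s-1$. By \eqref{alphac}, $\ta\le\ta_0:=qk/(k-1)$. Since $E\ge0$,
\[
\cD_k\ge\frac{\ta}{\ta_0}\,\cD^0(Y^{(k)}),\qquad\text{where}\qquad \cD^0=E-\frac q{k-1}\re(P\bar Q).
\]
As $\tau_k=q$, the $(j,k)$ entry of the Hermitian form $\cD^0$ is
\[
\mu_j=j\tau_j\nu_k-\frac{q\,jk}{k-1}\cdot\frac{\omega_j+\omega_k}2=\frac{jk}{k-1}(1-q)(q-\tau_j).
\]
In particular $\mu_k=0$. Also $Y^{(k)}_{k-1}=0$ when $k\ge3$, because $H_1=0$. So if $k\le3$ then $\cD^0(Y^{(k)})=0$, and the lemma follows from \eqref{low}.

Suppose that $k\ge4$. Lemma \ref{slack} gives $W_{k-2}\le k-2$. Hence, by \eqref{CS} with $p=k-2$, the form $\cD^0$ is nonnegative on vectors supported on $\{2,\dots,k-2\}$. Only the cross terms with the $k$th coordinate remain, and so
\begin{equation}\label{bad}
\cD_k\ge-2\sum_{d=2}^{k-2}\mu_{k-d}\,|V_{k-d}|\,|V_kH_d| .
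\end{equation}

Fix $2\le d\le k-2$ and write $j=k-d$. Since $q-\tau_j=q(1-q^d)\le d(1-q)$ and $1-q<1/(k^2-1)$,
\[
0\le\mu_j\le\frac{jkd}{(k-1)^3(k+1)^2}.
\]
We absorb the $d$th term of \eqref{bad} using $\cD_{k-d}$ and $\cD_{k+d}$. By \eqref{low} and Lemmas \ref{weights} and \ref{slack},
\[
\cD_{k-d}\ge\pi_j\beta_j\nu_j^2|V_j|^2\ge\frac{2d^2}{5jk(k+1)}|V_j|^2 .
\]
Next, $s<k+d\le J$, and for the vector $Y^{(k+d)}$ we have $X_k-X_{k+1}=\nu_kV_kH_d$. Keep only the terms $l=k,k+1$ in \eqref{var}. Since $\beta_k,\beta_{k+1}\ge2/3$ and $\nu_k\ge2q-1>13/15$,
\[
\cD_{k+d}\ge\tfrac13\nu_k^2|V_kH_d|^2\ge\tfrac15|V_kH_d|^2 .
\]
Finally, $jk\le(k-1)^2$ and $2(k+1)^3\ge25$, so
\[
\mu_j^2\le\frac{d^2}{jk(k+1)^4}\le\frac{2d^2}{5jk(k+1)}\cdot\frac15 .
\]
Therefore $\cD_{k-d}+\cD_{k+d}\ge2\mu_j|V_j||V_kH_d|$. Sum over $d$ and add \eqref{bad}. The remaining terms $\cD_p$ are nonnegative by \eqref{low}.
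\end{proof}

\begin{lemma}\label{tail}
For $p>J$ we have $\cD_p\ge0$, with equality only if $Y^{(p)}=0$.
\end{lemma}

\begin{proof}
We have $(P+Q)/2=\sum_jW_j'\nu_jY_j$, where $W_j'=(j-1)(1+\omega_j)/(2\omega_j)$. For $j\le J$, $W_j'=W_j$. For $j>J$, the increment $W'_j-W'_{j-1}=(1+\omega_J)/(2\omega_J)$ lies in $(0,1]$, as $\omega_J\ge1$. By the Cauchy--Schwarz inequality,
\[
\re(P\bar Q)\le\Big(W_J+\sum_{l=J+1}^p\frac1{\beta_l}\Big)E .
\]
Now $\ta W_J\le J$ by Lemma \ref{slack}, and $\ta/\beta_l<1$ for $l>J$ by Lemma \ref{weights}. So $\ta/p$ times the bracket is strictly less than $1$. As $E$ is positive definite, the lemma follows.
\end{proof}

\subsection{Results}
\begin{proof}[Proof of Proposition \ref{key}]
By Lemmas \ref{forms}, \ref{head} and \ref{tail}, $\cD\ge0$. If $\cD=0$, then $V_jH_{p-j}=0$ whenever $p>J$ and $2\le j\le p$. Taking $j=p$ shows that $V$ is a polynomial. If some $V_j$ were nonzero, then $H=e^{V/2}$ would also be a polynomial, which is impossible. So $V=0$, that is, $\phi'\equiv1$.
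\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
If $\sigma=\infty$ then $\dot v_k=-kv_k$. In that case we take $L=\sum_k2^{-k-1}|v_k|^2$ and $\cD=\sum_kk2^{-k}|v_k|^2$, for which \eqref{super} and Proposition \ref{key} are immediate.

In all cases we can now argue as in \cite{RS}. For a suitable $\Lambda$,
\[
L(\hp_n)+\sum_{k<n}\gamma_k\cD(\hp_k)+\Lambda\sum_{k\ge n}k^{-3/2}
\]
is a nonnegative supermartingale. So, almost surely, $L(\hp_n)$ converges and $\sum_n\gamma_n\cD(\hp_n)<\infty$. Since $\sum_n\gamma_n=\infty$ and $\Sigma$ is compact, a subsequence of $\hp_n$ converges to a map $\phi$ with $\cD(\phi)=0$. By Proposition \ref{key}, $L(\phi)=0$, and hence $L(\hp_n)\to0$. Thus $\hp_n'\to1$ locally uniformly. By Lemma \ref{centre}, every Laurent coefficient of $\hp_n(z)-z$ tends to $0$. They are uniformly bounded, so $\hp_n(z)-z\to0$ in $\cH$.

For any $r>1$, the set $\hat K_n$ lies inside the image under $\hp_n$ of the circle $|z|=r$. Hence $\limsup_n\max_{z\in\hat K_n}|z|\le1$. By Carath\'eodory's kernel theorem \cite{Pom}, $\sup_{|\zeta|=1}\operatorname{dist}(\zeta,\hat K_n)\to0$. Moreover, $\hat K_n\supset e^{C_k-C_n}\hat K_k$ for $k\le n$. Since $c_k\to0$ and $C_n\to\infty$, the factors $e^{C_k-C_n}$ with $\sqrt n\le k\le n$ become dense in $[0,1]$. So the distance to $\hat K_n$ tends to $0$ uniformly on the closed unit disk.
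\end{proof}

\section{The case where $\alpha>\alpha_c$}
The estimates in this section hold for all $\alpha>0$ and will be used again in Section 5. In finite dimensions it is well known that noise prevents a stochastic approximation scheme from converging to an unstable equilibrium \cite{Pem,BD}. Our scheme is infinite-dimensional and its drift involves a derivative, so we give a direct argument. It applies the Lyapunov--Perron representation to the difference of two copies of the process.

\subsection{Estimates}
Fix an integer starting time $n$. For $y=(y_m(t))_{m\ge-1}$ and $b\in\mathbb R$, define
\[
[y]_b=\sum_{m\ge-1}r^{-m}\sup_{t\ge n}\Big(\frac tn\Big)^b|y_m(t)|,\qquad \|y\|_b=\sum_{m\ge-1}(m+2)r^{-m}\sup_{t\ge n}\Big(\frac tn\Big)^b|y_m(t)| .
\]
The coordinates of $x$ are uniformly bounded. So if each of them tends to $0$, then $\|x\|_0\to0$ as $n\to\infty$.

\begin{lemma}\label{nonlinear}
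For each $b$ there is an $\epsilon_0>0$ with the following property. If $x,x'$ are two trajectories with nonlinear terms $N,N'$, and $\|x\|_0,\|x'\|_0\le\epsilon\le\epsilon_0$, then
\[
[N-N']_b\le\Lambda\epsilon\|x-x'\|_b,\qquad [N]_b\le\Lambda\epsilon\|x\|_b,\qquad [N]_{2b}\le\Lambda\|x\|_b^2 .
\]
The same bounds hold if all suprema are restricted to $n\le t\le T$.
\end{lemma}

\begin{proof}
For a time-dependent Fourier series $f=\sum_jf_j(t)e^{-ij\theta}$, let
\[
\langle f\rangle_b=\sum_j\sup_{t\ge n}(t/n)^b|f_j(t)| .
\]
Then $\langle f\tilde f\rangle_{b+b'}\le\langle f\rangle_b\langle\tilde f\rangle_{b'}$. Since $q\le1/r$, \eqref{chi} gives $\langle\chi\rangle_b\le\Lambda\|x\|_b$, and likewise for differences. The binomial expansion of $w=(1+\chi)^{-\alpha/2}(1+\bar\chi)^{-\alpha/2}$ shows that $R$ is a power series in $\chi,\bar\chi$ with no terms of degree less than two. It converges absolutely in $\langle\cdot\rangle_0$ when $\epsilon_0$ is small. So $R$ satisfies the three stated bounds in the norms $\langle\cdot\rangle$, and $w-1$ is a Lipschitz function of $x$ which vanishes at $0$.

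Each of the other terms in the bracket in \eqref{N} is a product of two such factors. One is $x_j$ multiplied by $O(j+2)$. The other is $x_{-1}$ or a Fourier coefficient of $w-1$. Since $r^{-m}\le r^{-j}$ for $j\le m$, the sum over $m$ is bounded by the product of the norms of the two factors. The prefactor $(1+x_{-1})^{-1}$ is handled by its geometric series. Replacing $t$ by $\lfloor t\rfloor$ changes only the constants.
\end{proof}

Call $b$ \emph{admissible} if $b<1/2$ and $b\ne\ell_m$ for all $m$. For admissible $b$, define
\[
(\cI g)_m(t)=\int_n^t\Big(\frac ut\Big)^{\ell_m}g_m(u)\frac{du}u\quad\text{if }\ell_m>b,\qquad
(\cI g)_m(t)=-\int_t^\infty\Big(\frac ut\Big)^{\ell_m}g_m(u)\frac{du}u\quad\text{if }\ell_m<b .
\]
In both cases $y=\cI g$ solves $t\dot y_m=-\ell_my_m+g_m$. Only finitely many $m$ fall into the second case, and they satisfy $m\ge0$.

\begin{lemma}\label{linear}
For admissible $b$ we have $\|\cI g\|_b\le\Lambda[g]_b$ and $\E\|\cI\xi\|_b\le\Lambda n^{-1/2}$.
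\end{lemma}

\begin{proof}
Direct integration gives
\[
\sup_{t\ge n}(t/n)^b|(\cI g)_m(t)|\le\frac1{|\ell_m-b|}\sup_{t\ge n}(t/n)^b|g_m(t)| .
\]
Since $\ell_m\sim m/\alpha$, we have $|\ell_m-b|\ge(m+2)/\Lambda$, and the first bound follows.

Let $U_m(t)=t^{-1}\int_n^t\xi_m$. By \eqref{errors} and Doob's inequality on each interval $[2^jn,2^{j+1}n]$,
\[
\E\sup_{t\ge n}(t/n)^b|U_m(t)|\le\Lambda\rho^mn^{-1/2}\sum_{j\ge0}2^{j(b-1/2)}\le\Lambda\rho^mn^{-1/2}.
\]
Integration by parts, as in \eqref{parts}, shows that the improper integrals defining $\cI\xi$ converge almost surely, and that $(\cI\xi)_m=U_m-(\ell_m-1)(\cI U)_m$. Summing over $m$ and using $\rho<r$ gives the second bound.
\end{proof}

For admissible $b$, let
\[
\Omega_b=\{x_m(t)\to0\text{ for all }m,\text{ and }t^bx_m(t)\text{ is bounded whenever }\ell_m<b\}.
\]
By \eqref{errors},
\begin{equation}\label{eta}
[\eta]_b\le\Lambda\big(n^{-1}+n^{-1/2}\|x\|_0\big).
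\end{equation}

\begin{lemma}\label{rate}
Almost surely on $\Omega_b$, we have $\|x\|_b<\infty$ for every starting time $n$.
\end{lemma}

\begin{proof}
Finiteness does not depend on $n$, so choose $n$ with $\|x\|_0\le\epsilon$, where $\epsilon$ is small. Let $\|x\|_{b,T}<\infty$ be the norm with suprema restricted to $[n,T]$. The coordinates with $\ell_m<b$ contribute an amount bounded in $T$, by the definition of $\Omega_b$. For the others,
\[
x_m(t)=(n/t)^{\ell_m}x_m(n)+(\cI(N+\xi+\eta))_m(t),
\]
which involves only times up to $t$. Lemmas \ref{nonlinear} and \ref{linear} and \eqref{eta} give $\|x\|_{b,T}\le\Xi+\Lambda\epsilon\|x\|_{b,T}$, where $\Xi$ is almost surely finite and does not depend on $T$. Take $\epsilon$ with $\Lambda\epsilon\le1/2$ and let $T\to\infty$.
\end{proof}

\subsection{Results}
The next proposition says that the process cannot decay faster than its slowest mode, if that mode is slower than the noise.

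\begin{proposition}\label{trap}
If $b$ is admissible and $b>\ell_*$, then $\PP(\Omega_b)=0$.
\end{proposition}

\begin{proof}
Fix $m$ with $\ell_m<b$, a small $\epsilon>0$ and $n\ge\epsilon^{-2}$. The constants below may depend on $m$ but not on $\epsilon$ or $n$. Let $x'$ be a copy of the process which uses the same angles $\theta_1,\dots,\theta_n$ and independent angles afterwards. We mark the associated objects with a prime. Then
\[
\PP(\Omega_b\cap\Omega_b')=\E\big[\PP(\Omega_b\mid\cF_n)^2\big]\ge\PP(\Omega_b)^2 .
\]
Let $\mathcal E_n=\Omega_b\cap\Omega_b'\cap\{\|x\|_0\le\epsilon,\ \|x'\|_0\le\epsilon\}$. Since $\|x\|_0\to0$ on $\Omega_b$ as $n\to\infty$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\PP(\mathcal E_n)\ge\PP(\Omega_b)^2 .
\end{equation}

Work on $\mathcal E_n$, and put $y=x-x'$ and $g=N-N'+\eta-\eta'$. Lemma \ref{rate} gives $\|y\|_b<\infty$. By Lemma \ref{nonlinear} and \eqref{eta},
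\[
[g]_b\le\Lambda\epsilon\big(\|y\|_b+n^{-1/2}\big).
\]
We claim that $y=\cI(g+\xi-\xi')$. In the $j$th coordinate the two sides differ by a multiple of $t^{-\ell_j}$. If $\ell_j>b$ this multiple is zero because $y(n)=0$. If $\ell_j<b$ it is zero because both sides are $O(t^{-b})$. This proves the claim.

Let $\Xi_n=\sqrt n\,(\|\cI\xi\|_b+\|\cI\xi'\|_b)$. By Lemma \ref{linear}, $\E\Xi_n\le\Lambda$ and $\|y\|_b\le\Lambda[g]_b+n^{-1/2}\Xi_n$. For small $\epsilon$ it follows that $[g]_b\le\Lambda\epsilon(1+\Xi_n)n^{-1/2}$. Now evaluate the $m$th coordinate of the claim at $t=n$, where $y_m$ vanishes. On $\mathcal E_n$ this gives
\begin{equation}\label{small}
\sqrt n\,\Big|\int_n^\infty\Big(\frac un\Big)^{\ell_m}(\xi_m-\xi_m')(u)\frac{du}u\Big|\le\Lambda\epsilon(1+\Xi_n).
\end{equation}

Let $\Gamma_n$ be $\sqrt n$ times the integral in \eqref{small}, with $\xi_m$ and $\xi_m'$ replaced by $\xi_m^0$ and $(\xi_m^0)'$. On $\mathcal E_n$, the difference $(\xi_m-\xi_m^0)(u)$ agrees with $(\xi_m-\xi_m^0)(u)\mathbf 1\{|x(\lfloor u\rfloor)|\le\epsilon\}$. By \eqref{noise}, the latter is a martingale difference bounded by $\Lambda\epsilon$. Its contribution to the left side of \eqref{small} has second moment at most
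\[
\Lambda\epsilon^2\,n\sum_{k\ge n}(k/n)^{2\ell_m}k^{-2}\le\Lambda\epsilon^2,
\]
since $\ell_m<1/2$. The same holds for the second copy. Hence $\E[|\Gamma_n|\mathbf 1_{\mathcal E_n}]\le\Lambda\epsilon$, and so
\[
\PP(\mathcal E_n)\le\PP(|\Gamma_n|\le\sqrt\epsilon)+\Lambda\sqrt\epsilon .
\]
The variable $\Gamma_n$ is a sum of independent centred terms, each of size $O(n^{-1/2})$, and $\E|\Gamma_n|^2\to8/(\alpha^2(1-2\ell_m))$. By Lindeberg's theorem it converges in law to a nondegenerate complex Gaussian. Let $n\to\infty$ and then $\epsilon\to0$, and compare with \eqref{lower}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Here $\ell_*<0$, so we can choose an admissible $b\in(\ell_*,0)$. Then $\Omega_b$ is simply the event that $x_m(t)\to0$ for all $m$. By Proposition \ref{trap} and Lemma \ref{centre}, the event $\{\hp_n'\to1\}$ has probability zero. If $\hat K_n$ converges to a disk, then by the kernel theorem every limit point of $\hp_n$ in $\Sigma$ maps $\Delta$ onto the exterior of that disk. It therefore has the form $z+a$, and so $\hp_n'\to1$.
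\end{proof}

\section{Fluctuations for $0<\alpha\le\alpha_c$}
By Theorem \ref{main}(i) and Lemma \ref{centre}, almost surely $x_m(t)\to0$ for every $m$. The radius $r$ in our norms can be taken arbitrarily close to $1$. So, to prove convergence in $\cH$, it is enough to prove convergence of the coefficients in the norm $\sum_{m\ge0}r^{-m}|x_m|$. The three regimes which arise are familiar from urn models and stochastic approximation.

\subsection{Discarding the lower order terms}
In this section the starting time in the norms and in $\cI$ is $1$, unless stated otherwise.

\begin{lemma}\label{discard}
Suppose that $\ell_*>0$. Then, almost surely, $[N+\eta]_b<\infty$ for every $b<\min(2\ell_*,1)$. Moreover, almost surely,
\[
\sum_{m\ge0}r^{-m}|x_m(t)-M_m(t)|=
\begin{cases}o(t^{-1/2})&\text{if }\ell_*>1/2,\\ O(t^{-1/2})&\text{if }\ell_*=1/2.\end{cases}
\]
\end{lemma}

\begin{proof}
We may assume that $b>0$. Then $b/2$ is admissible and lies below every $\ell_m$, so $\PP(\Omega_{b/2})=1$. Lemma \ref{rate} gives $\|x\|_{b/2}<\infty$. Lemma \ref{nonlinear}, used from a late starting time, then gives $[N]_b<\infty$. The earlier times do not matter, since $|N_m|\le\Lambda(m+2)^2$. By \eqref{errors}, $[\eta]_b<\infty$, because $b<(1+b)/2<1$.

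If $\ell_*\ge1/2$, choose $b\in(1/2,1)$ below every $\ell_m$ that exceeds $1/2$. In \eqref{duhamel}, the coordinates with $\ell_m>1/2$ contribute $O(t^{-b})$ in total to the sum. Each of the finitely many coordinates with $\ell_m=1/2$ contributes $O(t^{-1/2})$.
\end{proof}

\subsection{Gaussian fluctuations}
\begin{proof}[Proof of Theorem \ref{fluct}(i) and (ii)]
Let $\varkappa_n=1/n$ in case (i) and $\varkappa_n=(\log n)/n$ in case (ii). By Lemma \ref{discard} we may replace $x_m(n)$ by
\[
M_m(n)=\sum_{k=1}^{n-1}b^m_{k,n}\,\xi_m(k),\qquad b^m_{k,n}=\int_k^{k+1}\Big(\frac un\Big)^{\ell_m}\frac{du}u .
\]
As $n\to\infty$,
\[
\sum_k(b^m_{k,n})^2\sim\frac1{(2\ell_m-1)n}\quad\text{if }\ell_m>\tfrac12,\qquad \sum_k(b^m_{k,n})^2\sim\frac{\log n}n\quad\text{if }\ell_m=\tfrac12,
\]
and in both cases the largest term is negligible compared with the sum. The weights $b^m_{k,n}$ decrease as $\ell_m$ increases, so \eqref{errors} gives $\E|M_m(n)|\le\Lambda\rho^m\varkappa_n^{1/2}$. Hence
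\[
\varkappa_n^{-1/2}\,\E\sum_{m>m_0}r^{-m}|M_m(n)|\le\Lambda(\rho/r)^{m_0}
\]
for all $n\ge2$. It is therefore enough to prove joint convergence of finitely many coefficients.

By \eqref{noise} and bounded convergence, $\E|\xi_m(k)-\xi^0_m(k)|^2\to0$ as $k\to\infty$. So replacing $\xi_m$ by $\xi_m^0$ changes $M_m(n)$ by $o(\varkappa_n^{1/2})$ in $L^2$. What remains is a sum of independent terms. The real and imaginary parts of the $\xi^0_m(k)$, $m\ge0$, are uncorrelated, and each has variance $2/\alpha^2$. Lindeberg's theorem now gives independent Gaussian limits. In case (i) their variances are
\[
\frac2{\alpha^2(2\ell_m-1)}=\frac2{\alpha(2\lambda_m-\alpha)} .
\]
In case (ii) they are $2/\alpha^2$ for $m\in\cM$ and zero otherwise.

It remains to prove the almost sure rate in case (i). The maximal form of the Azuma--Hoeffding inequality, applied on dyadic intervals, shows that
\[
\E\sup_{t\ge1}\frac{|S_m(t)|}{\sqrt{t\log\log(16t)}}\le\Lambda\rho^m .
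\]
The ratios $|\ell_m-1|/(\ell_m-1/2)$ are bounded. So \eqref{parts} gives $\sum_mr^{-m}|M_m(n)|=O(\sqrt{\log\log n/n})$ almost surely, which is the upper bound.

For the lower bound we use Stout's law of the iterated logarithm \cite{Stout}. It states that a real martingale with conditional variance $s_n^2\to\infty$ has upper limit $1$ after division by $(2s_n^2\log\log s_n^2)^{1/2}$, provided its increments are bounded by a predictable sequence which is $o(s_n/\sqrt{\log\log s_n^2})$. The martingale $\re n^{\ell_0}M_0(n)$ has increments $O(n^{\ell_0-1})$. By \eqref{noise}, its conditional variance is asymptotic to a positive multiple of $n^{2\ell_0-1}$. So $\limsup_n\sqrt{n/\log\log n}\,|x_0(n)|>0$ almost surely. Finally, $|x_0(n)|\le\sup_{|z|\ge r}|\hp_n(z)-z|$ for every $r>1$.
\end{proof}

\subsection{Slow convergence}
\begin{proof}[Proof of Theorem \ref{fluct}(iii) and (iv)]
In case (iii), $0<\ell_*<1/2$. Choose $b$ with $\ell_*<b<\min(2\ell_*,1/2)$ which lies below every $\ell_m>\ell_*$. Then $b$ is admissible, and $\ell_m<b$ exactly when $m\in\cM$. By Lemmas \ref{linear} and \ref{discard}, $y=\cI(N+\eta+\xi)$ satisfies $\|y\|_b<\infty$ almost surely. The difference $x_m-y_m$ solves the homogeneous equation, so
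\[
x_m(t)=Z_mt^{-\ell_m}+y_m(t)
\]
for some random $Z_m$, with $Z_m=x_m(1)$ if $m\notin\cM$. Multiplying by $t^{\ell_*}$ gives the stated convergence. If $Z_m=0$ for all $m\in\cM$, then $\Omega_b$ occurs. By Proposition \ref{trap} this has probability zero.

In case (iv), $\ell_*=0$, and every sufficiently small $b>0$ is admissible. By Proposition \ref{trap}, $\PP(\Omega_b)=0$. Since every coordinate of $x$ tends to $0$, almost surely $n^bx_m(n)$ is unbounded for some $m\ge0$. Cauchy's estimate on the circle $|z|=r$ completes the proof.
\end{proof}

\end{document}
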